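\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\pd{\partial}
\def\eps{\varepsilon}

\begin{document}

\title{Absence of accretion and limiting atmosphere for the Reissner-Nordstr\"om singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Reissner-Nordstr\"om singularity absorbs no particles from a causal fluid of finite energy. The flow may depend on time and contain shocks. It may be a test flow without symmetry or a spherical flow with full back reaction, and no boundary condition is set at the singularity. For spherical flows with $p=\alpha\rho$, $0<\alpha<1$, that start from bounded data and do not dominate the electric field near the center, the mass of the singularity cannot grow either. We also show that a self-gravitating static atmosphere of a near-extreme naked singularity exists only below a critical ambient density, and we find this density to leading order.
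\end{abstract}

\maketitle

\section{Introduction}

The theory of spherical accretion goes back to Bondi \cite{Bondi} and, in General Relativity, to Michel \cite{Michel}. Babichev, Dokuchaev and Eroshenko \cite{BDE} applied it to the Reissner-Nordstr\"om (RN) metric. They showed that a steady, smooth, spherical flow of a barotropic test fluid does not reach the singularity unless the fluid is superluminal. In place of accretion onto a naked singularity they found a static atmosphere. Its density diverges in the extreme limit, and they left the role of back reaction open.

Later studies support this picture for test fluids. Vieira and Klu\'zniak \cite{VK} constructed levitating atmospheres for a wide class of naked singularities. In the axisymmetric simulations of \cite{KK} (see also \cite{KK2}) the infalling gas collects near the zero-gravity sphere or is expelled, but a reflecting boundary is placed at a finite radius. Back reaction has been treated perturbatively for charged black holes \cite{DE,BDE2}. We know of no proof that a general flow is not absorbed. This does not follow from the repulsion of massive test particles, since pressure and shocks can pass the energy of a large mass of fluid to a small one.

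In this paper we give such a proof. The number of particles that cross a sphere of small radius $r$ in a finite time is $O(r)$. This holds for non-spherical test flows and for self-gravitating spherical flows, with arbitrary time dependence and with shocks. The fluid need not be barotropic, and collisionless massive particles are covered too.

A vanishing flux of particles does not exclude a flux of energy. We exclude the latter for spherical flows with $p=\alpha\rho$, $0<\alpha<1$, again with shocks and back reaction, under assumptions listed in Sec.~\ref{mass}.

We then determine how back reaction changes the atmosphere of \cite{BDE}. Let $m_0$ be the mass of the singularity and $\eps^2=1-m_0^2/Q^2\ll1$. The peak density does not diverge but is at most of order $\eps/Q^2$. There is no static atmosphere at all if the ambient density exceeds an explicit value of order $\eps^{2+1/\alpha}/Q^2$.

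The first result uses a radial multiplier in the manner of Morawetz \cite{Morawetz}. Other space-time estimates for matter in these coordinates can be found in \cite{Andreasson}. The second uses entropies with a large parameter, an idea due to Lax \cite{Lax}. Entropy pairs of relativistic fluids are studied in \cite{LY,CS}. The third rests on the familiar fact that a near-extreme throat is close to $AdS_2\times S^2$ (see, e.g., \cite{MMP}).

Section~\ref{basic} contains the equations and assumptions. The flux of particles is estimated in Sec.~\ref{particles} and the flux of energy in Sec.~\ref{mass}. Section~\ref{atmosphere} treats the static atmosphere, and Sec.~\ref{conclusion} lists what remains open.

\section{Basic equations}
\label{basic}

Consider neutral matter around a central charge $Q\neq0$ in the region $0\le t\le\tau$, $0<r\le r_0$, with the metric
\begin{equation}
\begin{gathered}
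ds^2=N^2dt^2-f^{-1}dr^2-r^2d\Omega^2,\\
f=1-\frac{2m}{r}+\frac{Q^2}{r^2}>0,\qquad N=e^{\delta}\sqrt f .
\end{gathered}
\end{equation}
Let $E$, $J$, $P$ and $\Pi$ be the energy density, the outward energy flux, the radial pressure and the mean tangential pressure of the matter. They are measured by observers at rest in these coordinates and averaged over the sphere.

We treat two settings together. For \emph{test matter}, $m$ is constant, $\delta=0$, and the flow has no symmetry. For \emph{self-gravitating matter}, the flow is spherical and $m(t,r)$, $\delta(t,r)$ obey the Einstein equations,
\begin{equation}
\label{einstein}
\begin{gathered}
\pd_rm=4\pi r^2E,\qquad \pd_tm=-4\pi r^2fe^\delta J,\\
\pd_r\delta=4\pi r(E+P)/f .
\end{gathered}
\end{equation}
In both settings
\begin{equation}
\label{logder}
\begin{gathered}
\pd_r\ln N=-g+\frac{4\pi rP}{f},\quad
\pd_r\ln\sqrt f=-g-\frac{4\pi rE}{f},\\
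g\equiv\frac{Q^2-mr}{r^3f}=\frac1r+\frac{m-r}{r^2f},
\end{gathered}
\end{equation}
where the terms with $4\pi$ are dropped for test matter. To allow shocks, we require only that $T^{\mu\nu}$ be locally bounded for $r>0$, that the metric be locally Lipschitz, as in \cite{GT}, and that $T^{\mu\nu}{}_{;\nu}=0$ hold in the sense of distributions.

We assume that the energy is finite: for some $\mathcal M$ and all $t$,
\begin{equation}
\label{finite}
|m|\le\mathcal M,\qquad \int_0^{r_0}r^2(|E|+|P|)\,dr\le\mathcal M .
\end{equation}
For self-gravitating matter with $|P|\le E$ this just means that $m$ is bounded. The mass of the singularity, $m_0(t)=\lim_{r\to0}m(t,r)$, is free to vary. We take $r_0$ so small that
\begin{equation}
\label{small}
\frac{Q^2}{2}\le r^2f\le2Q^2,\qquad \frac{|m-r|}{r^2f}\le\kappa\le\frac1{2r_0}
\end{equation}
for a constant $\kappa$, and fix $t$ by $\delta(t,r_0)=0$. Then $\delta$ is bounded by (\ref{einstein}) and (\ref{finite}). No relation between $m_0$ and $Q$ is needed, so the singularity may be naked or lie inside an inner horizon.

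Let $j^0\ge|j^1|$ be the time and radial components of the particle current in the same frame. On the matter we impose
\begin{equation}
\label{matter}
\begin{gathered}
2|J|\le E+P,\qquad P\ge-p_0,\qquad \Pi\ge-p_0,\\
D\equiv E-P+2\Pi\ge0,
\end{gathered}
\end{equation}
with a constant $p_0\ge0$, and
\begin{equation}
\label{current}
j^0\le C(1+E+P).
\end{equation}
Here and below $C$ stands for various positive constants. A gas of massive particles, collisionless or not, satisfies both conditions, because its pressures are non-negative and $E$ exceeds the rest-mass density.

For a perfect fluid, write $w=\rho+p$ and let $(W,u_r,u_\perp)$ be the frame components of the four-velocity. Before averaging,
\begin{equation}
\label{fluid}
\begin{gathered}
P=wu_r^2+p,\quad \Pi=\tfrac12wu_\perp^2+p,\quad J=wWu_r,\\
E+P=w(W^2+u_r^2),\qquad D=w(1+2u_\perp^2).
\end{gathered}
\end{equation}
Hence (\ref{matter}) holds if $w\ge0$ and $p$ is bounded below. Since $j^0=nW$, condition (\ref{current}) holds if
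\begin{equation}
\label{nw}
n\le C(\sqrt w+w).
\end{equation}
This is true for any fluid whose enthalpy per particle, $h=w/n$, is at least a fixed rest mass.

It is also true for every barotropic fluid with $w>0$ and sound speed $0\le c_s\le1$. Indeed, $d\ln h=c_s^2\,d\ln n$, so $h$ is non-decreasing and $h/n$ is non-increasing. Thus $w\ge h(1)n$ for $n\ge1$ and $w\ge h(1)n^2$ for $n\le1$. The relation $dp=n\,dh$ also gives $p\ge p(1)-h(1)$. The causal non-phantom fluids of \cite{BDE} are therefore included. For test matter, so are the phantom ones with $0\le c_s\le1$, by the substitution $T^{\mu\nu}\to-T^{\mu\nu}$.

\section{Flux of particles}
\label{particles}

In this section we bound the number of particles that come close to the singularity. The constants $C$ here do not depend on $\tau$.

\subsection{Estimate for a general flow}

Average the radial component of $T^{\mu\nu}{}_{;\nu}=0$ over the sphere. The angular derivatives drop out, and
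\begin{multline*}
\pd_t\frac{r^2J}{f}+\pd_r(r^2e^\delta P)\\
=r^2e^\delta\Big[-E\,\pd_r\ln N-P\,\pd_r\ln\sqrt f+\frac{2\Pi}{r}\Big].
\end{multline*}
When (\ref{logder}) is substituted, the two terms proportional to $EP$ cancel. The identity is therefore the same with and without back reaction:
\begin{equation}
\label{virial}
\pd_t\frac Jf+\pd_r(e^\delta P)=e^\delta\left[\frac Dr+\frac{m-r}{r^2f}(E+P)\right].
\end{equation}
The only singular term on the right has a definite sign. By (\ref{matter}), $\pd_r\delta\ge0$ and
\begin{equation}
\label{EP}
0\le E+P\le D+2(P+p_0).
\end{equation}
Put $Y=e^{2\kappa r+\delta}(P+p_0)\ge0$. Then (\ref{small}), (\ref{virial}) and (\ref{EP}) give
\begin{equation}
\label{mono}
\pd_t\frac{e^{2\kappa r}J}{f}+\pd_rY\ge e^{2\kappa r+\delta}\frac{D}{2r}.
\end{equation}

For $a<r_0/4$ define the time-integrated shell average
\begin{equation*}
\langle X\rangle_a=\frac1a\int_a^{2a}dr\int_0^\tau dt\,X .
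\end{equation*}
Multiply (\ref{mono}) by $\chi(t)\zeta(r)$ and integrate by parts. Here $\zeta$ rises linearly from $0$ to $1$ on $[a,2a]$, equals $1$ up to $r_0/2$, and falls linearly to $0$ at $r_0$. The function $\chi$ has compact support in $(0,\tau)$, has total variation $2$, and is then made to increase to $1$. Since $|J|/f\le Cr^2(E+P)$, the term with $\dot\chi$ is at most $C$ by (\ref{finite}). The term from $r>r_0/2$ is at most $C\tau$. Thus
\begin{equation}
\label{morawetz}
\langle P+p_0\rangle_a+\int_0^\tau\! dt\int_{2a}^{r_0/2}\frac{D}{r}\,dr\le C(1+\tau),
\end{equation}
uniformly in $a$. It follows that $D/r$ is integrable down to $r=0$, and so
\begin{equation}
\label{averages}
\lim_{a\to0}\langle D\rangle_a=0,\qquad \langle E+P\rangle_a\le C(1+\tau).
\end{equation}

The number of particles that cross a sphere per unit $t$, in either direction, is at most $4\pi r^2Nj^0$. Since $r^2N\le Cr$, conditions (\ref{current}) and (\ref{averages}) give our first result.

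\emph{For every flow that satisfies (\ref{finite}), (\ref{matter}) and (\ref{current}), the total number of crossings of a sphere during the time $\tau$, averaged over radii between $a$ and $2a$, obeys}
\begin{equation}
\label{result1}
\langle4\pi r^2Nj^0\rangle_a\le C(1+\tau)\,a .
\end{equation}
\emph{The singularity neither absorbs nor emits particles.}

If the current is conserved, the number of particles in $r<r_0$ therefore changes only by the flux through $r=r_0$. This number is at most $C\int r^3(1+E+P)\,dr\le C$. So the net number that has entered the sphere $r=r_0$ stays bounded for as long as (\ref{finite}) holds. In particular, the mean accretion rate of a steady or periodic flow is zero. For a steady test flow the energy bound is not needed, because the time derivative in (\ref{mono}) is absent.

The energy flux through a sphere is $4\pi r^2fe^\delta J$, which is comparable to $J$. By (\ref{fluid}), $|J|\le W^2D$ at each point. So (\ref{averages}) also shows that, for any $W_0$, the part of a perfect fluid with $W\le W_0$ carries no energy to or from the singularity.

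\subsection{Role of the assumptions}

Condition (\ref{nw}) cannot be dropped. Take $p=\alpha\rho$ with $\alpha>1$ and $w=n^{1+\alpha}$, as in the superluminal solutions of \cite{BDE}. A steady inflow with particle flux $4\pi A$ and Bernoulli constant $b$ obeys
\begin{equation*}
n^{2\alpha}f+A^2n^{2\alpha-2}r^{-4}=b^2 .
\end{equation*}
The left side increases with $n$ from $0$ to $\infty$, so there is a smooth solution for all small $r$, with $n^{\alpha-1}\le br^2/A$. Both $w$ and $wu_r^2=A^2n^{\alpha-1}/(r^4f)$ are bounded. Thus (\ref{finite}) and (\ref{matter}) hold, yet particles are absorbed. The threshold $\alpha=1$, found in \cite{BDE} for steady spherical flows, is therefore the exact threshold for all the flows considered here.

Conditions (\ref{matter}) alone do not forbid the absorption of energy. The charged Vaidya solution has $E=P=-J$, $\Pi=0$ and a growing $m_0$. To exclude this behavior for a fluid we need more of the hydrodynamic equations.

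\section{Mass of the singularity}
\label{mass}

In this section the flow is spherical, test or self-gravitating, and
\begin{equation*}
p=\alpha\rho,\qquad 0<\alpha<1,\qquad w=n^{1+\alpha}.
\end{equation*}
We write $c=\sqrt\alpha$, $W=\cosh\eta$ and $u_r=\sinh\eta$.

\subsection{A family of entropies}

In the $(t,r)$ plane let $u$ be the fluid velocity and $\nu$ the outward unit vector orthogonal to it. Define $\omega$ by $\nabla_Xu=\omega(X)\nu$, so that the two-dimensional divergences are ${\rm div}\,u=\omega(\nu)$ and ${\rm div}\,\nu=\omega(u)$. Then $\omega=d\eta+\omega_0$, where $\omega_0$ is the same form for the observers at rest. From (\ref{einstein}) and (\ref{logder}),
\begin{equation}
\label{omega}
\begin{aligned}
\omega_0(u)&=-\sqrt f\,(g-4\pi rp/f)\cosh\eta,\\
\omega_0(\nu)&=-\sqrt f\,(g+4\pi r\rho/f)\sinh\eta .
\end{aligned}
\end{equation}
With $\ell=\ln n$, the continuity and Euler equations of a smooth flow are
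\begin{equation}
\label{euler}
\begin{gathered}
u(\ell)+\omega(\nu)+\frac{2\sqrt f}{r}\sinh\eta=0,\\
\alpha\,\nu(\ell)+\omega(u)=0 .
\end{gathered}
\end{equation}

For $\mu>1+\alpha$ introduce the current
\begin{equation}
\begin{gathered}
S=\sigma(u-s\nu),\qquad \sigma=n^\mu e^{-\beta\eta},\\
\beta=\sqrt{\frac{(\mu-1)(\mu-\alpha)}{\alpha}},\qquad s=\frac{\mu-1}{\beta}.
\end{gathered}
\end{equation}
Note that $0<s<c$. Its frame components are
\begin{equation*}
S^0=\sigma(\cosh\eta-s\sinh\eta),\quad S^1=\sigma(\sinh\eta-s\cosh\eta).
\end{equation*}
Compute ${\rm div}\,S$ and eliminate $\ell$ by (\ref{euler}). The coefficients of $\sigma\omega(\nu)$ and $\sigma\omega(u)$ are $1-\mu+s\beta$ and $s\mu/\alpha-s-\beta$, and both vanish. A smooth flow thus satisfies, with equality,
\begin{multline}
\label{entropy}
\pd_t\frac{S^0}{\sqrt f}+\pd_r(NS^1)\\
\le e^\delta\sigma\Big[\beta\,\omega_0(u-s\nu)-\frac{2\mu\sqrt f}{r}\sinh\eta\Big].
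\end{multline}

The inequality is the usual admissibility condition for weak solutions, because $S^0$ is a convex function of $(E,J)$. To see this, vary the state in the two acoustic directions, $d\eta=\pm c\,d\ell$, and put $X_\pm=u\pm c\nu$. For $T^{ab}=\rho u^au^b+p\nu^a\nu^b$ one finds
\begin{equation*}
dT^{ab}=wX_\pm^aX_\pm^b\,d\ell,\qquad dS^a=\mu\sigma(1\mp s/c)X_\pm^a\,d\ell .
\end{equation*}
Hence $dS^a=\xi_b\,dT^{ab}$, where $\xi(u)=\mu\sigma/w$ and $\xi(\nu)=-\mu\sigma s/(\alpha w)$. The Hessian of an entropy is diagonal in the acoustic directions. Its two entries are
\begin{equation*}
d\xi_b\,dT^{0b}=2\mu(\mu-1-\alpha)\,\sigma\,(1\mp s/c)X_\pm^0\,d\ell^2>0 .
\end{equation*}

A compressive shock of any strength satisfies (\ref{entropy}). In the rest frame of the upstream state $\rho_1$, the speed of a shock with downstream density $\rho_2$ obeys
\begin{equation*}
V^2=\alpha\,\frac{\rho_2+\alpha\rho_1}{\rho_1+\alpha\rho_2},
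\end{equation*}
which increases with $\rho_2$. Along the shock curve, with $U=(E,J)$ and $[X]=X_2-X_1$, Lax's identity \cite{Lax} reads
\begin{equation*}
d\big([S^1]-V[S^0]\big)=\big(S^0_1-S^0_2-\xi_2\cdot(U_1-U_2)\big)\,dV .
\end{equation*}
The factor before $dV$ is non-negative by convexity on the cone $E>|J|$. So $[S^1]-V[S^0]$ has the sign of $V$, as (\ref{entropy}) requires.

\subsection{Flux of energy}

Besides (\ref{finite}), we now assume the following.
\begin{itemize}
\item The inequalities (\ref{entropy}) hold in the sense of distributions, including the initial time.
\item The functions $n$ and $\eta$ are bounded at $t=0$, and are bounded away from $r=0$ for $0\le t\le\tau$.
\item The fluid does not dominate the electric field: $r^4\rho\to0$ as $r\to0$, uniformly in $t$.
\end{itemize}
The Lorentz factor near the singularity is unrestricted for $t>0$.

By (\ref{omega}) and the last assumption, the bracket in (\ref{entropy}) equals
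\begin{equation*}
-\frac{\sqrt f}{r}\big[\beta\cosh\eta+(\mu+1)\sinh\eta+o(1)\cosh\eta\big],
\end{equation*}
where $o(1)$ refers to $r\to0$ and is uniform in $t$ and $\eta$. For a weight $\psi(r)>0$ with $\gamma=r\psi'/\psi$ this gives
\begin{equation}
\label{weighted}
\begin{gathered}
\pd_t\frac{\psi S^0}{\sqrt f}+\pd_r(\psi NS^1)\le-\frac{\psi N\sigma}{r}\,[H_\gamma+o(1)]\cosh\eta,\\
H_\gamma=\beta+\gamma s-|\mu+1-\gamma| .
\end{gathered}
\end{equation}
As $\mu\to\infty$ we have $\beta/\mu\to1/c$ and $s\to c$. Therefore
\begin{equation*}
\frac{H_0}{\mu}\to\frac1c-1>0,\qquad
\frac{H_{5\mu}}{\mu}\to\frac1c+5c-4\ge2\sqrt5-4>0,
\end{equation*}
and $(1+\alpha)\beta/\mu\to c+1/c>2$. Fix $\mu$ so large that $H_0>0$, $H_{5\mu}>0$ and $(1+\alpha)\beta\ge2\mu$. Then fix $r_1$ so that $H_\gamma+o(1)\ge1/C$ for $r\le r_1$ and both values of $\gamma$.

Take $\psi=\min\{1,(r/a)^{5\mu}\}$. Integrate (\ref{weighted}) against a cutoff that rises linearly on $[a',2a']$, with $a'\ll a$, and falls on $[r_1/2,r_1]$. The final-time term has the favorable sign, since $S^0\ge0$. The initial term and the term from $[r_1/2,r_1]$ are bounded independently of $a$ and $a'$.

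The inner cutoff adds $\langle\psi NS^1\rangle_{a'}$ to the upper bound. Now $S^1\le n^\mu e^{-\beta\eta}\sinh\eta\le n^\mu\le Cr^{-4\mu}$. So this term is at most $Ca^{-5\mu}a'^{\,\mu-1}$, and it disappears as $a'\to0$. Letting $a\to0$ afterwards and using $N\ge1/(Cr)$, we obtain
\begin{equation}
\label{sigma}
\int_0^\tau dt\int_0^{r_1/2}\frac{\sigma\cosh\eta}{r^2}\,dr<\infty .
\end{equation}
In particular $\langle\sigma\rangle_a\le Ca$.

The inward flux $J_-=\max\{-J,0\}$ is non-zero only for $\eta<0$. There
\begin{equation*}
J_-\le n^{1+\alpha}e^{2|\eta|}\le\sigma^{(1+\alpha)/\mu}.
\end{equation*}
H\"older's inequality now gives
\begin{equation}
\label{result2}
\langle J_-\rangle_a\le Ca^{(1+\alpha)/\mu}\to0,\qquad a\to0 .
\end{equation}
In the self-gravitating case, integrate $\pd_tm\le CJ_-$ between any two times, average over the shell and let $a\to0$. This yields our second result.

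\emph{Under the assumptions of this subsection no energy flows into the singularity, and with back reaction its mass $m_0(t)$ is non-increasing.}

If the flow is smooth and $n$, $\eta$ are bounded also at $t=\tau$, the argument applies to the time-reversed flow, and $m_0$ is constant.

\section{Static atmosphere with back reaction}
\label{atmosphere}

Consider a static self-gravitating fluid with $p=\alpha\rho>0$, $0<\alpha\le1$, that fills $0<r\le R$, with $f>0$ and a fixed $R>|Q|$. Put
\begin{equation*}
k=1+\frac1\alpha\ge2,\qquad m_0=|Q|\sqrt{1-\eps^2}.
\end{equation*}
Hydrostatic equilibrium gives $\rho\propto N^{-k}$. The test atmosphere of \cite{BDE} is $\rho=\rho_\infty f^{-k/2}$, and its peak density is $\rho_\infty\eps^{-k}$. With back reaction we define the ambient density and a redshift factor by
\begin{equation}
\rho_\infty=\rho(R)f(R)^{k/2},\qquad \theta=e^{\delta(0)-\delta(R)}\in(0,1).
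\end{equation}
We describe all such solutions as $\eps\to0$, without assuming that the fluid is light. Until the final formulas $|Q|=1$. The symbols $O$ and $o$ refer to $\eps\to0$ and are uniform over all solutions.

\subsection{Exact relations}

Introduce
\begin{equation*}
y=\frac1r,\quad z=e^{-\delta},\quad K=r^2\sqrt f\,N',\quad B=4\pi r^4\rho .
\end{equation*}
The function $z$ decreases with $r$. Equation (\ref{logder}) and the definition of $f$ give
\begin{equation}
\label{constraint}
zK=m-y+4\pi r^3p,\qquad z^2N^2=(y-m)^2+1-m^2,
\end{equation}
and the Einstein equation for $R_{00}$ is
\begin{equation*}
r^2\sqrt f\,K'=N[1+(1+3\alpha)B]>0 .
\end{equation*}
Since $m_0$ is finite, $\delta$ is bounded and $N\to\infty$ as $r\to0$. So $K<0$ near the singularity. For small $\eps$ we have $m_0>1/R$, and then $K(R)>0$ by (\ref{constraint}). Thus $N$ has a single minimum, at a radius $r_c$ where the density peaks. We rescale $t$ so that $N(r_c)=1$, which makes $\rho=\rho_cN^{-k}$.

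On either side of $r_c$ use $N$ as the variable. Then
\begin{align}
K^2&=N^2-1+2(1+3\alpha)\int_1^NBN\,dN,\label{K}\\
|y-y_c|&=\int_1^N\frac{zN\,dN}{|K|},\label{y}\\
|z-z_c|&=4\pi(1+\alpha)\rho_c\int_1^N\frac{r^3\,dN}{N^{k+1}|K|}.\label{z}
\end{align}
With $q=4\pi r_c^3p_c$, relations (\ref{constraint}) at $r_c$ read
\begin{equation}
\label{center}
y_c=m_c+q,\qquad z_c^2=q^2+1-m_c^2 .
\end{equation}

\subsection{Bound on the peak density}

First, $m_c<1$. If $r_c\ge1$, this follows from (\ref{center}). If $r_c<1$, it follows from $m_c<m(1)$ and $f(1)=2[1-m(1)]>0$. Hence $z_c>q$.

For $r<r_c$ we have $z\ge z_c$ and $B\le B_c=q/(\alpha y_c)\le1/\alpha$. So (\ref{K}) gives $K^2\le(k+3)(N^2-1)$, and (\ref{y}) gives
\begin{equation}
\label{ylow}
y-y_c\ge z_c\sqrt{\frac{N^2-1}{k+3}} .
\end{equation}
On the interval $0\le y-y_c\le q/\sqrt{k+3}$ we therefore have $N^2\le2$ and $y\le2y_c$, so that $B\ge2^{-4-k/2}B_c$. The mass of the fluid inside $r_c$ is then bounded below:
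\begin{equation*}
\eps^2\ge1-m_0>m_c-m_0=\int_{y_c}^\infty B\,dy\ge\frac{q^2}{C(1+q)} .
\end{equation*}
Thus $q=O(\eps)$, and (\ref{center}) yields
\begin{equation}
\label{apriori}
r_c=1+O(\eps),\qquad \rho_c=O(\eps),\qquad z_c=O(\eps).
\end{equation}

\subsection{Critical ambient density}

By (\ref{apriori}), $B=O(\eps)$ everywhere, so
\begin{equation*}
N^2-1\le K^2\le[1+O(\eps)](N^2-1).
\end{equation*}
Then (\ref{z}) gives $z=O(\eps)$ everywhere, and (\ref{y}) shows that $r\to1$ at each fixed $N$. Also $f(R)\to(1-1/R)^2$, so $N(R)=\sqrt{f(R)}/z(R)\to\infty$.

The integrand of (\ref{z}) is at most $R^3N^{-k-1}(N^2-1)^{-1/2}$. Write $z_-=z(0)$ and $z_+=z(R)$. Dominated convergence shows that each of the two differences satisfies
\begin{equation}
\label{drop}
\begin{gathered}
|z_\pm-z_c|=2\pi(1+\alpha)I\rho_c\,[1+o(1)],\\
I\equiv\int_{-\infty}^\infty\frac{dx}{\cosh^{k+1}x}
=\sqrt\pi\,\frac{\Gamma(\frac{k+1}{2})}{\Gamma(\frac k2+1)} .
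\end{gathered}
\end{equation}

It remains to express $z_-$ through $\eps$. Eliminating $y-m$ from (\ref{constraint}) gives
\begin{equation*}
1-m^2=z^2(N^2-K^2)+8\pi r^3p\,zK-(4\pi r^3p)^2 .
\end{equation*}
The last two terms vanish as $r\to0$, since $p|K|\le CN^{1-k}$. By (\ref{K}),
\begin{equation*}
\eps^2=z_-^2\Big[1-2(1+3\alpha)\int_1^\infty BN\,dN\Big],
\end{equation*}
with the integral taken over $r<r_c$. There (\ref{ylow}) and $k\ge2$ give
\begin{equation*}
BN\le\frac{C\rho_c}{N}\min\{1,(z_cN)^{-4}\}.
\end{equation*}
The integral is thus at most $C\rho_c(1+|\ln z_c|)$. This is $o(1)$, because $\rho_c\le Cz_c$ and $z_c\to0$. Hence
\begin{equation}
\label{zminus}
z_-=\eps\,[1+o(1)].
\end{equation}

By definition $z_+=\theta z_-$ and $\rho_\infty=\rho_cz_+^k$. Combining these with (\ref{drop}) and (\ref{zminus}) and restoring $Q$, we find that every static atmosphere obeys
\begin{align}
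\rho_c&=\frac{(1-\theta)\,\eps}{4\pi(1+\alpha)IQ^2}\,[1+o(1)],\label{rhoc}\\
\rho_\infty&=\frac{\theta^k(1-\theta)\,\eps^{k+1}}{4\pi(1+\alpha)IQ^2}\,[1+o(1)].\label{rhoinf}
\end{align}

Every value $\theta_0\in(0,1)$ occurs in the limit. Take $q=(1-\theta_0)\eps/(kI)$ and $z_c=\lambda\eps$, with $\lambda$ close to $(1+\theta_0)/2$. Find $m_c>0$ and $y_c$ from (\ref{center}), and integrate the equations for $m$ and $p$ in both directions from $r_c$. They are regular as long as $f=z^2N^2>0$. The bounds (\ref{apriori}) hold by construction, so the estimates of this subsection apply.

Inward, $z\ge z_c$ and $\rho\le\rho_c$. The solution therefore reaches $r=0$ with a finite $m_0>0$ that depends continuously on $\lambda$. Outward, $z$ drops by at most $[(1-\theta_0)/2+o(1)]\eps$, so the solution reaches $R$. Equations (\ref{drop}) and (\ref{zminus}) give
\begin{equation*}
\sqrt{1-m_0^2}=\Big[\lambda+\frac{1-\theta_0}{2}+o(1)\Big]\eps .
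\end{equation*}
By the intermediate value theorem the left side equals $\eps$ for some $\lambda=(1+\theta_0)/2+o(1)$, and then $\theta\to\theta_0$.

The function $\theta^k(1-\theta)$ is largest at $\theta=k/(k+1)$. We arrive at our third result.

\emph{The supremum of $\rho_\infty$ over all static atmospheres of a singularity with given $m_0$ and $Q$ is $\rho_{\rm cr}[1+o(1)]$, where}
\begin{equation}
\label{result3}
\rho_{\rm cr}=\frac{k^k}{(k+1)^{k+1}}\,\frac{\eps^{k+1}}{4\pi(1+\alpha)IQ^2}.
\end{equation}

For the stiff fluid ($k=2$, $I=\pi/2$) and the photon gas ($k=4$, $I=3\pi/8$) this gives, respectively,
\begin{equation*}
\rho_{\rm cr}=\frac{\eps^3}{27\pi^2Q^2},\qquad
\rho_{\rm cr}=\frac{128\,\eps^5}{3125\,\pi^2Q^2}.
\end{equation*}
Below $\rho_{\rm cr}$ the leading-order relation (\ref{rhoinf}) has two roots $\theta$. The larger root tends to $1$ for $\rho_\infty\ll\rho_{\rm cr}$ and reproduces the test value $\rho_c=\rho_\infty\eps^{-k}$. The test atmosphere thus ceases to be accurate when its peak density is still only of order $\eps/Q^2$, far below the energy density of the electric field.

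\section{Conclusion}
\label{conclusion}

The absence of accretion onto the RN singularity, found in \cite{BDE} for steady spherical test flows, holds for time-dependent finite-energy flows of causal fluids, with shocks. This is so for test flows without symmetry and for spherical flows with full back reaction. No boundary condition has to be imposed to keep particles out. For spherical flows with $p=\alpha\rho$, $0<\alpha<1$, under the assumptions of Sec.~\ref{mass}, the singularity gains no mass.

The static atmosphere is less robust. At any fixed ambient density there is no such equilibrium once the singularity is close enough to the extreme state, with the threshold given by (\ref{result3}). One may expect that fluid then keeps accumulating outside the singularity until a horizon forms, but we have not proved this.

The results of Secs.~\ref{particles} and \ref{mass} are statements about any solution in the stated class, and we have not studied the existence of such solutions for general initial data. Also open are back reaction without spherical symmetry, the energy flux at unbounded Lorentz factors for other equations of state or non-spherical flows, and the stability of the two branches of atmospheres.

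\end{document}
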